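\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\red}{\leq_p^T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\PlGH}{\textup{\textsf{Pl-GH}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\title{Short Proofs of Four Theorems on the Complexity of\\
Planar Graph Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Maran and Tang~\cite{CMT} proved four theorems about the planar graph
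homomorphism problem $\PlGH(M)$: a spectral criterion and a determinant criterion
for \#P-hardness, the hardness of positive definite, entrywise positive circulants
of odd prime order, and a dichotomy for tensor products of $2$ by $2$ matrices.
We give short proofs of all four at full strength. For tensor products, one gadget
with four edges gives all the hard factors the zero pattern of the independent set
matrix at once, so no factor has to be separated from the others. For circulants,
the field norm, applied to the entries of a spectral projection, produces a Potts
matrix. We use no eigenvalue perturbation theory, no asymptotic expansions, and no
dichotomy for the Boolean domain. The only hardness results assumed are those for
counting colorings and independent sets of planar graphs.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A real symmetric $q\times q$ matrix $M$ assigns to each multigraph $G=(V,E)$ the
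\emph{partition function}
\[
Z_M(G)=\sum_{\sigma:V\to[q]}\ \prod_{uv\in E}M_{\sigma(u)\sigma(v)} .
\]
If $M$ is the adjacency matrix of a graph $H$, this is the number of homomorphisms
from $G$ to $H$. For unrestricted $G$, the complexity of computing $Z_M(G)$ was
classified in~\cite{DG,BG,GGJT,CCL}. We write $\PlGH(M)$ for the problem on planar
$G$. Here further cases become tractable, through the FKT
algorithm~\cite{TF,Kasteleyn} and holographic transformations~\cite{Valiant}.
For $q=2$ the classification is part of the planar Boolean dichotomy~\cite{GW}.
Cai and Maran treated $q=3$ and the nonnegative full rank case of
$q=4$~\cite{CM23,CM24}. Cai, Maran and Young~\cite{CMY} treated nonnegative matrices
whose diagonal entries can be separated by planar gadgets, and showed that quantum
automorphisms obstruct such a separation.

Cai, Maran and Tang~\cite{CMT} got past this obstruction by studying multiplicative
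relations among eigenvalues. Their spectral criterion is proved with generating sets
and a transcendental parameter. From it they derive a determinant criterion, using
perturbation theorems of Rellich and Kato, and a theorem on circulants, using the
FitzGerald--Horn theorem and an asymptotic expansion. Their longest argument is the
dichotomy for tensor products of $2\times2$ matrices. Four alternating rounds of
stretching and thickening make the eigenvalue ratios of the distinct factors
multiplicatively independent. One factor is then isolated, and the Boolean dichotomy
is applied to it.

Since then, Liu and Meng~\cite{LM} and Cai and Tang~\cite{CT} have independently
classified all nonnegative matrices. These theorems go well beyond~\cite{CMT}, and we
do not reprove them. The first rests on maximum-entropy completions and distance
geometry, and it too recovers individual tensor factors by interpolation. The second
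rests on an algebra of entrywise logarithms and a classification of distance-regular
graphs. It includes the hardness of positive full rank matrices with nonconstant
diagonal, which contains our Lemma~\ref{lem:core}. Both papers take the Boolean
dichotomy as a source of hardness.

This paper proves the four theorems of~\cite{CMT} directly. Most of the work
in~\cite{CMT} goes into destroying multiplicative relations, because they constrain
interpolation. We rely instead on operations that respect \emph{every} such relation,
such as inverses, square roots, norms, and the selection of extreme values. It then
does not matter which relations hold.

For the two criteria (Theorems~\ref{thm:spectral} and~\ref{thm:det}) we reach the
coloring matrix $J-I$, by an entrywise product in one case and by inverting a
bordered matrix in the other. For a circulant of prime order
(Theorem~\ref{thm:circ}), the off-diagonal entries of a spectral projection are
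Galois conjugates, so the norm makes them equal. Positive definiteness is not needed.
For tensor products (Theorem~\ref{thm:tensor}) we use the matrix
\[
N_{xy}=\sum_w\sqrt{M_{xw}M_{yw}}\;(M^{-1})_{wp},
\]
where $M_{pp}$ is the largest entry of $M$. This formula commutes with tensor
products, and the diagonal of $N$ is a column of $MM^{-1}=I$. It therefore sends each
factor to a matrix with the zero pattern of
$\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$, and we obtain a power of
the number of independent sets.

The general tools are not ours, although we include their proofs. Interpolation by
thickening and stretching appears in~\cite{DG}, and its formulation through
multiplicative relations in~\cite{CM23,CM24}. Using several interpolated matrices in
one instance follows~\cite{LM,CT}; supports, extreme entries and range projections
are obtained in this way in~\cite[Section~2.1]{LM}. Reaching colorings by
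annihilating the diagonal is from~\cite{CM24}. The starting points for the two
criteria, rank one perturbations of $I$ and small entrywise powers of $M$, are
from~\cite{CMT}, which also uses the irreducibility of the cyclotomic polynomial.
Cancelling a matrix against its inverse is in the spirit of the anti-gadgets
of~\cite{CKW}. Our contribution is the four constructions in
Sections~\ref{sec:criteria}--\ref{sec:tensor}, which to our knowledge are new.

\section{Preliminaries}\label{sec:prelim}

We write $\Sym_q(X)$ for the symmetric $q\times q$ matrices with entries in
$X\subseteq\R$, $\one$ for the all-one vector, and $J=\one\one\tr$. The entrywise
power of a positive matrix $M$ is $M^{\circ\theta}$. The $0$--$1$ matrix $\supp(M)$
marks the nonzero entries of $M$. Polynomial-time Turing reducibility is $\red$.
Real entries are treated exactly as in~\cite{CMT}; see Appendix~\ref{app:model}.

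\subsection{Planar Edge Gadgets}

Let $\mathcal F\subset\Sym_q(\R)$ be finite. An instance of $\PlGH(\mathcal F)$ is a
planar multigraph in which each edge $e$ has a label $X_e\in\mathcal F$. Its value is
$\sum_{\sigma}\prod_{e=uv}(X_e)_{\sigma(u)\sigma(v)}$.

\begin{definition}
For $M\in\Sym_q(\R)$, let $\av M$ be the set of $N\in\Sym_q(\R)$ such that
$\PlGH(\mathcal F\cup\{N\})\red\PlGH(\mathcal F)$ for every finite
$\mathcal F\subset\Sym_q(\R)$ containing $M$.
\end{definition}

Thus $M\in\av M$, the set $\av M$ is closed under scalar multiples, and $N\in\av M$
implies $\PlGH(N)\red\PlGH(M)$.

A \emph{planar edge gadget} is an edge-labeled plane graph with two terminals on its
outer face. Its \emph{signature} is the matrix whose $(x,y)$ entry is its value when
the terminals are given the colors $x$ and $y$. If the labels lie in $\av M$ and the
signature $N$ is symmetric, then $N\in\av M$: add the labels to $\mathcal F$ one at a
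time, and substitute the gadget for each edge labeled $N$. In particular, parallel
edges show that $\av M$ is closed under entrywise products.

\subsection{Thickening and Stretching}

We decompose a matrix $X\in\Sym_q(\R)$ as $X=\sum_{k=1}^r\lambda_kP_k$ in two ways.
\begin{itemize}
\item \emph{Entrywise:} the $\lambda_k$ are the distinct nonzero entries, and $P_k$ is
the $0$--$1$ matrix marking the positions of $\lambda_k$.
\item \emph{Spectrally:} the $\lambda_k$ are the nonzero eigenvalues, with
multiplicity, and $P_k=v_kv_k\tr$ for corresponding orthonormal eigenvectors $v_k$.
\end{itemize}
For $n\ge1$, the matrix $\sum_k\lambda_k^nP_k$ is the signature of $n$ copies of $X$,
joined in parallel in the first case (\emph{thickening}) and in series in the second
(\emph{stretching}). For $a\in\Z_{\ge0}^r$ put $|a|=\sum_ka_k$ and
$\lambda^a=\prod_k\lambda_k^{a_k}$. We use the convention $0^0=1$.

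\begin{lemma}\label{lem:interp}
Let $X=\sum_k\lambda_kP_k\in\av M$ be decomposed in either way. Suppose $\mu\in\R^r$
satisfies
\begin{equation}\label{eq:relations}
\lambda^a=\lambda^b\ \Longrightarrow\ \mu^a=\mu^b
\qquad\text{for all } a,b\in\Z_{\ge0}^r\text{ with }|a|=|b| .
\end{equation}
Then $Y=\sum_k\mu_kP_k\in\av M$.
\end{lemma}

\begin{proof}
Take an instance of $\PlGH(\mathcal F\cup\{Y\})$ with $m$ edges labeled $Y$. If these
edges are relabeled $\sum_kt_kP_k$, the value is a polynomial
$f(t)=\sum_{|a|=m}c_at^a$. We want $f(\mu)$. By thickening or stretching these edges,
an oracle for $\PlGH(\mathcal F\cup\{X\})$ gives
\[
f(\lambda_1^n,\dots,\lambda_r^n)=\sum_\nu C_\nu\,\nu^n,
\qquad C_\nu=\sum_{a:\,\lambda^a=\nu}c_a,\qquad n=1,2,\dots
\]
Here $\nu$ ranges over at most $(m+1)^r$ distinct nonzero numbers, so a Vandermonde
system of polynomial size yields every $C_\nu$. By~\eqref{eq:relations}, $\mu^a$
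depends only on $\nu=\lambda^a$. Hence $f(\mu)$ is a known linear combination of the
$C_\nu$.
\end{proof}

\begin{corollary}\label{cor:ops}
The set $\av M$ is closed under the following operations, applied either to the
nonzero entries or to the nonzero eigenvalues of a matrix.
\begin{enumerate}
\item[\textup{(a)}] Replace each $\lambda_k$ by $\varphi(\lambda_k)$, where $\varphi$
is a homomorphism into $\R^\times$ from a subgroup of $\R^\times$ containing all the
$\lambda_k$.
\item[\textup{(b)}] Replace the $\lambda_k$ of largest absolute value by $1$ and the
others by $0$; or do the same with ``smallest'' in place of ``largest''.
\end{enumerate}
In particular, if $X\in\av M$, then $\av M$ contains $\supp(X)$, the orthogonal
projection onto the range of $X$, the inverse $X^{-1}$ if it exists, and every
$X^{\circ\theta}$ with $\theta\in\R$ if $X$ is entrywise positive.
\end{corollary}

\begin{proof}
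In (a), $\mu^a=\varphi(\lambda^a)$. In (b), let $\Lambda$ be the extreme absolute
value; then $\mu^a=1$ if $|\lambda^a|=\Lambda^{|a|}$, and $\mu^a=0$ otherwise.
So~\eqref{eq:relations} holds in both cases. For the last sentence take
$\varphi(x)=1$, $x^{-1}$ or $x^\theta$.
\end{proof}

\subsection{Hardness Sources}

We quote two hardness results and one algorithm.

\begin{lemma}[Vertigan~\cite{Vertigan}]\label{lem:color}
For each $q\ge3$, counting the proper $q$-colorings of a planar graph is \#P-hard.
Equivalently, $\PlGH(J-I)$ is \#P-hard for the $q\times q$ matrix $J-I$.
\end{lemma}

\begin{lemma}[Vadhan~\cite{Vadhan}]\label{lem:indep}
Counting the independent sets of a planar graph is \#P-hard. Equivalently, $\PlGH(B)$
is \#P-hard for $B=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$.
\end{lemma}

\begin{lemma}[\cite{Kasteleyn,Fisher}; see also~\cite{CC}]\label{lem:ising}
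For the Ising matrix $A=\left[\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right]$,
the problem $\PlGH(A)$ is solvable in polynomial time, by a holographic
transformation followed by the FKT algorithm.
\end{lemma}

\section{Hardness Criteria}\label{sec:criteria}

We prove each criterion by showing that $J-I\in\av M$, which suffices by
Lemma~\ref{lem:color}. The two proofs are independent, and the later sections use
neither.

\subsection{Spectral Criterion}

\begin{theorem}\label{thm:spectral}
Let $q\ge3$, and let $M\in\Sym_q(\R_{>0})$ have full rank and eigenvalues
$\lambda_1,\dots,\lambda_q$, of which $\lambda_1$ is the largest. Suppose that every
$x\in\Z^q$ with $\sum_kx_k=0$ and $\prod_k\lambda_k^{x_k}=1$ has $x_1=0$. Then
$\PlGH(M)$ is \#P-hard.
\end{theorem}

\begin{proof}
By Perron's theorem, $\lambda_1$ is simple and has a positive unit eigenvector $u$.
By hypothesis, $\lambda^a=\lambda^b$ and $|a|=|b|$ force $a_1=b_1$. So
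$\mu=(1-t,1,\dots,1)$ satisfies~\eqref{eq:relations}, and $I-tuu\tr\in\av M$ for
every real $t$. For $k\in[q]$, the matrix $I-u_k^{-2}uu\tr$ vanishes at $(k,k)$ and
nowhere off the diagonal. The entrywise product of these $q$ matrices therefore has
support $J-I$.
\end{proof}

\subsection{Determinant Criterion}

The next lemma is the only place where we choose a generic parameter. The
countability argument is the one used in~\cite{CMT}; compare
also~\cite[Lemma~2.2]{LM}.

\begin{lemma}\label{lem:limit}
Let $K:(-\epsilon,\epsilon)\to\Sym_q(\R)$ be real analytic. If $K(\theta)\in\av M$
for all $\theta\in(0,\epsilon)$, then $K(0)\in\av M$.
\end{lemma}

\begin{proof}
There are countably many integer polynomials in the entries of $K$. As a function of
$\theta$, each is identically zero or has countably many zeros. So we can choose
$\theta\in(0,\epsilon)$ such that every integer polynomial relation among the entries
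of $K(\theta)$ also holds for $K(0)$. Decompose $K(\theta)=\sum_k\lambda_kP_k$
entrywise. Zero entries stay zero and equal entries stay equal, so
$K(0)=\sum_k\mu_kP_k$ for some $\mu$. Equal products stay equal, so
Lemma~\ref{lem:interp} applies.
\end{proof}

\begin{theorem}\label{thm:det}
Let $q\ge3$, $M\in\Sym_q(\R_{>0})$ and $L=(\ln M_{ij})$. If
$\left[\begin{smallmatrix}L&\one\\ \one\tr&0\end{smallmatrix}\right]$ has nonzero
determinant, then $\PlGH(M)$ is \#P-hard.
\end{theorem}

\begin{proof}
Write $M^{\circ\theta}=J+\theta L(\theta)$, where $L(\theta)$ is analytic and
$L(0)=L$. By hypothesis and Cramer's rule, the symmetric matrix
\[
\begin{bmatrix}K(\theta)&w(\theta)\\ w(\theta)\tr&*\end{bmatrix}
:=\begin{bmatrix}L(\theta)&\one\\ \one\tr&-\theta\end{bmatrix}^{-1}
\]
exists and is analytic near $\theta=0$. Its blocks satisfy
\begin{equation}\label{eq:blocks}
L(\theta)K(\theta)+\one w(\theta)\tr=I,\qquad
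\one\tr K(\theta)=\theta\,w(\theta)\tr .
\end{equation}
Hence $M^{\circ\theta}K(\theta)=\theta I$. For small $\theta>0$ this gives
$K(\theta)=\theta(M^{\circ\theta})^{-1}\in\av M$ by Corollary~\ref{cor:ops}, and so
$K(0)\in\av M$ by Lemma~\ref{lem:limit}.

At $\theta=0$, the second equation in~\eqref{eq:blocks} puts $\one$ in the kernel of
$K(0)$, and the first shows that every kernel vector is a multiple of $\one$. The
projection onto the range of $K(0)$ is therefore $I-J/q$, and it lies in $\av M$.
Since $q\ge3$, its entries of smallest absolute value are exactly those off the
diagonal. Corollary~\ref{cor:ops}(b) gives $J-I\in\av M$.
\end{proof}

\section{Circulant Matrices of Prime Order}\label{sec:circ}

A symmetric \emph{circulant} is a matrix $C=(c_{j-i})_{i,j\in\Z_q}$ with
$c_j=c_{-j}$. Put $\zeta=e^{2\pi\mathrm i/q}$. For $m\in\Z_q$, the vectors
$(\zeta^{mj})_{j\in\Z_q}$ are pairwise orthogonal eigenvectors of $C$, with real
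eigenvalues $\psi_m=\psi_{-m}=\sum_jc_j\zeta^{mj}$. The theorem in~\cite{CMT} assumes
that $C$ is positive definite and entrywise positive, and is a special case of the
following.

\begin{theorem}\label{thm:circ}
Let $q\ge3$ be prime, and let $C\in\Sym_q(\R_{\ge0})$ be a circulant that is a scalar
multiple of neither $I$ nor $J$. Then $\PlGH(C)$ is \#P-hard.
\end{theorem}

\begin{proof}
As $C$ is not a multiple of $I$, we have $c_j=c_{-j}>0$ for some $j\ne0$. For $m\ne0$
we have $\zeta^{mj}\ne\zeta^{-mj}$, so $|\psi_m|<\psi_0$. As $C$ is not a multiple of
$J$, some $\psi_m$ with $m\ne0$ is nonzero. Let $S$ be the set of $m$ at which
$|\psi_m|$ takes its smallest nonzero value. Then $0\notin S$ and $S=-S$, so
$|S|\ge2$. Apply Corollary~\ref{cor:ops}(b) to the eigenvalues and multiply by $q$.
This gives
\[
(\alpha_{i-j})_{i,j\in\Z_q}\in\av C,\qquad\text{where }
\alpha_d=\sum_{m\in S}\zeta^{md}\in\R .
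\]

Let $d\ne0$. Then $|\alpha_d|<|S|$, since its terms are distinct, and $\alpha_d\ne0$,
since $\zeta,\dots,\zeta^{q-1}$ are linearly independent over $\Q$. Moreover,
$\alpha_d$ is the image of $\alpha_1$ under the automorphism $\zeta\mapsto\zeta^d$ of
$\Q(\zeta)$. The norm from $\Q(\zeta)$ to $\Q$ is multiplicative, so by
Corollary~\ref{cor:ops}(a) we may apply it to every entry. The diagonal entries
become $|S|^{q-1}$, and all other entries become the same number
$\nu=\prod_{d\ne0}\alpha_d$. Since $0<|\nu|<|S|^{q-1}$, Corollary~\ref{cor:ops}(b)
gives $J-I\in\av C$. Now apply Lemma~\ref{lem:color}.
\end{proof}

\section{Tensor Products of 2 by 2 Matrices}\label{sec:tensor}

Call $A=\left[\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right]$ \emph{biased} if
$b\ne0$, $ac\ne b^2$ and $a\ne c$. We prove the dichotomy of~\cite{CMT} in its
general, nonnegative form.

\begin{theorem}\label{thm:tensor}
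Let $M=\bigotimes_{i=1}^sA_i$ be nonzero, with all $A_i\in\Sym_2(\R_{\ge0})$. If some
$A_i$ is biased, then $\PlGH(M)$ is \#P-hard. Otherwise it is solvable in polynomial
time.
\end{theorem}

The colors of $M$ are the tuples in $\{1,2\}^s$. Summing over each coordinate
separately gives
\begin{equation}\label{eq:product}
Z_M(G)=\prod_{i=1}^sZ_{A_i}(G).
\end{equation}

\begin{lemma}\label{lem:core}
Let $M=\bigotimes_{i=1}^sA_i$ with $s\ge1$, where every
$A_i=\left[\begin{smallmatrix}a_i&b_i\\b_i&c_i\end{smallmatrix}\right]$ is entrywise
positive and positive definite, and has $a_i\ne c_i$. Then $\PlGH(M)$ is \#P-hard.
\end{lemma}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[thick,
  term/.style={circle,draw,fill=white,inner sep=2.5pt},
  summed/.style={circle,draw,fill=black,inner sep=2.5pt}]
\node[term,label=left:$x$] (x) at (-1.8,0.8) {};
\node[term,label=left:$y$] (y) at (-1.8,-0.8) {};
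\node[summed,label=below:$w$] (w) at (0,0) {};
\node[summed] (z) at (2,0) {};
\node[summed] (t) at (4,0) {};
\draw (x) -- node[above right] {$M^{\circ1/2}$} (w);
\draw (y) -- node[below=3pt] {$M^{\circ1/2}$} (w);
\draw (w) -- node[above] {$M^{-1}$} (z);
\draw (z) -- node[above] {$e_pe_p\tr$} (t);
\end{tikzpicture}
\caption{The gadget for Lemma~\ref{lem:core}. The terminals are white. The last edge
forces both of its ends to take the color $p$.}
\label{fig:gadget}
\end{figure}

\begin{proof}
Swapping the two colors of a factor does not change~\eqref{eq:product}, so assume
$a_i>c_i$ for all $i$. Then $b_i<\sqrt{a_ic_i}<a_i$ as well. Hence the largest entry
of $M$ occurs only at $(p,p)$, where $p=(1,\dots,1)$. Let $e_p$ be the corresponding
standard basis vector. By Corollary~\ref{cor:ops}, the matrices $e_pe_p\tr$, $M^{-1}$
and $M^{\circ1/2}$ lie in $\av M$. So does the signature of the gadget in
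Figure~\ref{fig:gadget},
\[
N_{xy}=\sum_{w}\sqrt{M_{xw}M_{yw}}\;(M^{-1})_{wp}.
\]
Each term is a product over the $s$ coordinates, so $N=\bigotimes_iN_i$, where
\[
(N_i)_{xy}=\sum_{w=1}^2\sqrt{(A_i)_{xw}(A_i)_{yw}}\;(A_i^{-1})_{w1}
\qquad(x,y\in\{1,2\}).
\]
On the diagonal, $(N_i)_{xx}=(A_iA_i^{-1})_{x1}$, which is $1$ for $x=1$ and $0$ for
$x=2$. Off the diagonal,
\[
(N_i)_{12}=\frac{c_i\sqrt{a_ib_i}-b_i\sqrt{b_ic_i}}{a_ic_i-b_i^2}
=\frac{\sqrt{b_ic_i}}{\sqrt{a_ic_i}+b_i}>0 .
\]
Thus $\supp(N_i)=B$ for every $i$, and $B^{\otimes s}=\supp(N)\in\av M$. With an
oracle for $\PlGH(M)$ we can therefore compute $Z_B(G)^s$ for any planar $G$, and
take its $s$-th root to find the positive integer $Z_B(G)$. This is \#P-hard by
Lemma~\ref{lem:indep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Let $A=\left[\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right]$ be a factor that is
not biased. If $b=0$, then $Z_A(G)$ is the product of $a^{|E(H)|}+c^{|E(H)|}$ over the
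components $H$ of $G$. If $ac=b^2$, then
$Z_A(G)=\prod_v(a^{\deg(v)/2}+c^{\deg(v)/2})$. If $a=c$, then Lemma~\ref{lem:ising}
applies. So $\PlGH(A)$ is tractable, and~\eqref{eq:product} proves the second claim.

Now suppose that some factor is biased. Subdividing every edge of a planar graph $G$
once gives a planar graph $G'$ with $Z_{A_i}(G')=Z_{A_i^2}(G)$. This number is
positive, because $A_i^2$ is nonnegative and has a positive diagonal entry. We can
thus divide $Z_M(G')$ by the contributions of the unbiased factors, which gives
\[
\PlGH\Bigl(\,\bigotimes_{i:\,A_i\text{ biased}}A_i^2\Bigr)\red\PlGH(M).
\]
For a biased factor $A$, the square
$A^2=\left[\begin{smallmatrix}a^2+b^2&b(a+c)\\b(a+c)&b^2+c^2\end{smallmatrix}\right]$
is entrywise positive and positive definite, and its diagonal entries differ.
Lemma~\ref{lem:core} completes the proof.
\end{proof}

The algorithm uses planarity only through Lemma~\ref{lem:ising}. So within this
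class, holographic transformation and FKT account for everything that planarity makes
tractable. The positive definite statement of~\cite{CMT} places no condition on the
individual factors, and follows by scaling them.

\begin{corollary}
Let $M=\bigotimes_{i=1}^sA_i$ be symmetric, entrywise positive and positive definite,
where $A_i\in\R^{2\times2}$. If $(A_i)_{11}=(A_i)_{22}$ for all $i$, then $\PlGH(M)$
is solvable in polynomial time by a holographic reduction to the FKT algorithm.
Otherwise it is \#P-hard.
\end{corollary}

\begin{proof}
With $p=(1,\dots,1)$ we have $M_{pp}=\prod_i(A_i)_{11}>0$. Put $A_i'=A_i/(A_i)_{11}$,
so that $M=M_{pp}\bigotimes_iA_i'$. The matrix $M_{pp}A_i'$ is the principal
submatrix of $M$ on the two colors that agree with $p$ outside coordinate $i$. Hence
$A_i'$ is symmetric, entrywise positive and positive definite. It is biased if its
diagonal entries differ, and is an Ising matrix otherwise. Apply
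Theorem~\ref{thm:tensor} and Lemma~\ref{lem:ising}.
\end{proof}

\appendix
\section{Model of Computation}\label{app:model}

We use the model of~\cite[Section~2.1]{CM24} and~\cite[Appendix~B]{CMT}. The matrices
are fixed, and only the graph is input. Each reduction above involves finitely many
real constants. They lie in a field $\mathbf F=\Q(X_1,\dots,X_d)(\beta)$, with
$X_1,\dots,X_d$ algebraically independent and $\beta$ algebraic over
$\Q(X_1,\dots,X_d)$. This presentation is built into the Turing machine. Since
$\mathbf F$ is fixed, arithmetic, equality tests and the solution of linear systems
take polynomially many bit operations. Order comparisons, such as the choice of a
largest entry, concern only the fixed constants.

Enlarging $\mathbf F$ by finitely many elements does not change the complexity of a
problem. Indeed, by thickening, computing the value of an instance is equivalent to
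computing the number of assignments of each possible weight, and these numbers are
integers. If the given matrices have algebraic entries, then the proofs of
Theorems~\ref{thm:spectral}, \ref{thm:circ} and~\ref{thm:tensor} use only algebraic
constants.

\end{document}
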